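\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.0in]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{define}{Definition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Maslov}{\mathrm{Maslov}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The stability threshold of vortex solitons]{On the Stability Threshold of Vortex Solitons of Large Charge in Focusing-Defocusing Schr\"odinger Equations}
\author{Claude}
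\date{Autonomous unpublished manuscript}

\begin{abstract}
The planar cubic-quintic Schr\"odinger equation has localized standing waves of every winding number $m$. Computations of Pego and Warchall indicate that these vortex solitons are spectrally stable in a window of frequencies whose width is roughly proportional to $m^{-2}$. We prove this law and find its constant: the width is $(45/256+o(1))m^{-2}$. The mechanism is shared by a class of focusing-defocusing nonlinearities. For large $m$ the vortex is a flat annulus, and it loses stability to an oscillatory elliptical mode when the ratio of the inner to the outer radius passes $3/5$. The proof treats the radial profile as a fast-slow orbit and assembles the Maslov index of the linearization from two fast jumps, one slow segment and the corners between them. The index is not monotone in the spectral parameter, and we exploit this by computing it in a frame that turns with the outer edge of the vortex.
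\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Nonlinear Schr\"odinger equations in the plane support localized standing waves that carry angular momentum. They describe self-trapped ring beams in optics and spinning droplets in cold gases. When the nonlinearity is purely focusing, such rings tend to break into fragments. When it turns defocusing at high intensity, simulations show that sufficiently broad rings survive. The question is how broad they must be. In this work we answer it for large winding number, by calculating a Maslov index along the fast and slow pieces of the radial profile.

We study the equation
\begin{equation}\label{NLS}
i\psi_t+\Delta\psi=G(|\psi|^2)\psi,\qquad x\in\bbR^2 .
\end{equation}
Here $G\in C([0,\infty))\cap C^1((0,\infty))$ is real and $uG'(u)\to0$ as $u\to0$. With $U(u)=\int_0^uG$, we assume that
\begin{equation}\label{hyp}
\begin{gathered}
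G(0)>0,\qquad G(1)=0<G'(1),\qquad U>0\text{ on }(0,1),\qquad U(1)=0,\\
G>0\text{ on }(1,\infty),\qquad \liminf_{u\to\infty}G(u)>0 .
\end{gathered}
\end{equation}
Thus a vacuum $|\psi|=0$ coexists with a liquid $|\psi|=1$. The surface tension between them is
\[
\sigma=2\int_0^1\sqrt{U(s^2)}\,ds .
\]
A \emph{nodeless vortex} of charge $m\geq1$ is a solution $\psi=e^{-i\eps t}e^{im\theta}f(r)$ with $0<\eps<G(0)$ and
\begin{equation}\label{profile}
f''+\frac{f'}{r}=\Big(\frac{m^2}{r^2}+G(f^2)-\eps\Big)f,\qquad f>0,\qquad f(0)=f(\infty)=0 .
\end{equation}
Negative charges are obtained by reflection.

The main example is the cubic-quintic equation
\begin{equation}\label{CQ}
i\Psi_t+\Delta\Psi+|\Psi|^2\Psi-|\Psi|^4\Psi=0 .
\end{equation}
The substitution $\Psi=\frac{\sqrt3}{2}e^{3it/16}\psi(\frac{\sqrt3}{4}x,\frac{3}{16}t)$ turns it into (\ref{NLS}) with $G(u)=(1-u)(1-3u)$ and $\sigma=1/2$. The vortex then has frequency $\omega=\frac3{16}(1-\eps)$. Iaia and Warchall \cite{IW} proved that (\ref{CQ}) has a nodeless vortex for every $m$ and every $\omega\in(0,3/16)$; see also \cite[\S\S1--2]{PW}. A second example is $G(u)=u\ln u+\frac12(1-u)$, the rescaled model of planar quantum droplets.

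\begin{define}\label{stab def}
A vortex is \textbf{spectrally stable} if the linearization of (\ref{NLS}) about it, acting on $L^2(\bbR^2)$ with the time factor $e^{-i\eps t}$ removed, has purely imaginary spectrum. Otherwise it is \textbf{spectrally unstable}.
\end{define}

Stable vortices of (\ref{CQ}) were first seen in simulations with $m=1$ \cite{QM}. The computations in \cite{Towers} found them for $m=1,2$ only. Pego and Warchall \cite{PW} then computed Evans functions for $m\leq5$. They found stability on an interval $\omega_{\rm cr}(m)<\omega<3/16$ whose width is roughly proportional to $m^{-2}$, and a Hamiltonian Hopf bifurcation at its lower end. They also gave formal asymptotics for the profile and heuristic reasons for its stability at large $m$. A later variational approximation \cite{Caplan} predicted a window that does not shrink, although the simulations in the same paper sided with \cite{PW}. For quantum droplets, a threshold mass growing like $m^4$ was reported in \cite{Li}. On the rigorous side, Mizumachi \cite{Miz} proved instability results for vortices of the pure power equation. Cuccagna and Maeda \cite{CM} took the numerical findings of \cite{PW} as input to a conditional theory of nonlinear instability. We know of no proof of the $m^{-2}$ law.

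We prove that the transition for (\ref{NLS}) takes place at $m^2\eps=\frac{15}{4}\sigma^2+o(1)$ as $m\to\infty$ (Theorem \ref{main}). For (\ref{CQ}) this reads
\begin{equation}\label{law}
\omega_{\rm cr}(m)=\frac{3}{16}-\frac{45}{256\,m^2}+o(m^{-2}).
\end{equation}
At $m=5$ the first two terms give $0.1805$, and the value computed in \cite{PW} is $0.1806$. The theorem applies to every nodeless vortex, so no uniqueness is assumed. Its stability half is uniform over the whole window, even though the outer radius of the vortex is unbounded there.

The framing and layout of our calculation follow the work of Cornwell and Jones \cite{CJ} on FitzHugh--Nagumo pulses. They proved stability by showing that a Maslov index vanishes. They found that index by cutting the wave into fast jumps, slow segments and corners, and treating each piece in its own limit. A vortex of large charge has the same anatomy in the radial variable: a jump from vacuum to liquid, a long plateau, and a jump back. The proofs differ, however. First, the pieces have to be compared at a small order, with errors uniform in the angular mode, so we follow them through the quadratic form of the problem and not through Pl\"ucker coordinates. Second, the index in \cite{CJ} is monotone in the spectral parameter but not in space, while ours is monotone in space but not in the spectral parameter. In a given mode it is therefore enough to find one real frequency at which the index vanishes. The right choice corresponds to the angular velocity of the outer edge.

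Several other ingredients have a history. Excluding nonreal eigenvalues by positivity at a real frequency belongs to the theory of the Krein signature \cite{KM}; a version of it appears in \cite[Theorem 3.4]{PW}. Keeping one soft mode for each interface is standard in the spectral theory of layers \cite{NF,Chen}. The picture of a flat-top soliton as a drop with surface tension is familiar in optics \cite{NMT}. Our limiting dispersion relation is that of a swirling liquid annulus, a type of problem that goes back to Ponstein \cite{Pon}.

In \S2 we show that every nodeless vortex in the relevant range follows a singular orbit. In \S3 we set up the eigenvalue problem and the Maslov index, and state the main theorem. The index is calculated, and the theorem proved, in \S4. An appendix treats the quartic polynomial that governs the instability.

\section{Structure of the Wave}

Fix $M>0$. From now on $0<\eps\leq M/m^2$, $m$ is large, and $f$ is any solution of (\ref{profile}). Constants $c,C>0$ depend only on $G$, $M$ and, later, the margin $\delta$ of Theorem \ref{main}. The symbol $o(1)$ refers to $m\to\infty$ and is uniform in $\eps$, in $f$, and in the angular mode when there is one. We write
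\[
u=f^2,\qquad \tau=\frac{m^2}{r^2},\qquad V(u)=G(u)+2uG'(u),
\]
and $\Delta=\p_r^2+r^{-1}\p_r$ on radial functions. By linear ODE theory, $f$ behaves like a multiple of $r^m$ at $0$, with $rf'/f\to m$, and $f,f'$ decay exponentially at infinity.

\subsection{Fast-Slow Structure and the Singular Solution}
Near a radius $r\gg m$ the terms $1/r$, $\tau$ and $\eps$ in (\ref{profile}) are small. Dropping them gives the layer problem $\vp''=G(\vp^2)\vp$. It has an increasing heteroclinic orbit from $0$ to $1$, determined by
\[
\vp'=\sqrt{U(\vp^2)},\qquad \vp(0)^2=\tfrac12,\qquad\text{and}\qquad \int_\bbR(\vp')^2\,dx=\frac\sigma2 .
\]
The singular solution jumps up along $\vp$ at a radius $R_1$, drifts along $f=1$, and jumps down along the reflection of $\vp$ at a radius $R_2$. We will see that the radii are selected by the pressure balances
\begin{equation}\label{balance}
\frac{m^2}{R_1^2}-\frac{\sigma}{R_1}=\eps=\frac{m^2}{R_2^2}+\frac{\sigma}{R_2}.
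\end{equation}
Define $q\in(0,1)$ by
\begin{equation}\label{q def}
\frac{q}{(1-q)^2}=\frac{m^2\eps}{\sigma^2}.
\end{equation}
The positive solution of (\ref{balance}) is then $R_1=m^2(1-q)/\sigma$, $R_2=R_1/q$. The number $q$ increases with $m^2\eps$, and it equals $3/5$ when $m^2\eps=\frac{15}4\sigma^2$. In our range it stays away from $1$, but it may be arbitrarily small.

To justify this picture we use the energy $H=(f')^2-U(u)+(\eps-\tau)u$. It satisfies
\begin{equation}\label{H}
H'=\frac2r\big(\tau u-(f')^2\big),\qquad (r^2H)'=-2r\big(U(u)-\eps u\big),
\end{equation}
and $r^2H$ vanishes at $0$ and at $\infty$. We also fix $0<u_0<\frac12<u_1<1$ and $\gamma>0$ such that, for all small $\eps$,
\begin{equation}\label{wells}
\begin{aligned}
&G-\eps\geq4\gamma^2,\quad V-\eps\geq4\gamma^2 &&\text{for }0\leq u\leq u_0,\\
&G'>0,\quad V-\eps\geq4\gamma^2,\quad \frac{G(u)f}{f-1}\geq4\gamma^2 &&\text{for }u_1\leq u\leq2-u_1 .
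\end{aligned}
\end{equation}

\subsection{Locating the Fast Jumps}
We do not know in advance that $f$ has a single hump. The first step is to describe its critical points.

\begin{lemma}\label{crit lemma}
Let $R_0$ be the first radius where $u=u_0$, let $r_M$ be the first critical point of $f$ in $(0,\infty)$, and put $u_M=u(r_M)$.
\begin{enumerate}
\item $m^{4/3}\leq R_0<r_M$. In particular $\tau=o(1)$ on $[R_0,\infty)$.
\item $u<u_M$ for $r\neq r_M$, and $K=H+\tau u_M$ is positive and decreasing.
\item Every critical point in $(0,\infty)$ is a nondegenerate maximum with $u=1+o(1)$, or a nondegenerate minimum with $u=o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a global maximum $\tau+G(u)\leq\eps$, so $u_0<\max u\leq1+o(1)$. The function $p=f'/f$ solves $p'=\tau+G(u)-\eps-p^2-p/r$. Since $\gamma/r\leq\gamma^2+\tau$,
\begin{equation}\label{riccati}
p'\geq2\gamma^2\qquad\text{whenever }0\leq p\leq\gamma\text{ and }u\leq u_0 .
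\end{equation}
As $p\to+\infty$ at $r=0$, it follows that $p>\gamma$ on $(0,R_0]$. Hence $r_M>R_0$ and $\int_0^{R_0}rU\,dr\leq CR_0$.

Suppose that $R_0\leq m^{4/3}$, and let $R_0\leq r\leq R_0(1+m^{-4/5})$. By (\ref{H}),
\[
r^2(f')^2\geq m^2u-\eps r^2u-2\int_0^rsU\,ds\geq m^2u-Cm^{28/15}.
\]
So $f$ keeps increasing on this interval, with $rf'\geq cm$, and it grows by at least $cm^{1/5}$. This contradicts the bound on $u$ and proves (1).

We have $f''(r_M)\leq0$. Equality would give $f'''(r_M)=\tau'f<0$, and then $f'<0$ just before $r_M$, which is false. So $r_M$ is a nondegenerate maximum. By (\ref{H}),
\begin{equation}\label{K}
K'=-\frac2r\Big((f')^2+\tau(u_M-u)\Big),
\end{equation}
so $K$ strictly decreases as long as $u<u_M$. At any point where $u=u_M$, however, $K=(f')^2+K(r_M)$. Therefore $u$ never returns to $u_M$. Since $K(\infty)=0$, we obtain (2).

At a critical point, $K>0$ gives $U(u)<\eps u+\tau u_M=o(1)$. So $u=o(1)$ or $u=1+o(1)$. In the first case $f''>0$. In the second case, if $r>r_M$, then (\ref{wells}) gives
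\[
f''/f=\tau(r)+G(u)-\eps<\tau(r_M)+G(u_M)-\eps<0 .\qedhere
\]
\end{proof}

It follows that $f$ has finitely many critical points. Let $r_*$ be the last local minimum, or $r_*=0$ if there is none. From now on $R_1<R_2$ denote the two points of $(r_*,\infty)$ where $u=\frac12$. In formulas with $\pm$, the upper sign goes with $j=1$ and the lower sign with $j=2$. Put
\[
\cE(r)=e^{-\gamma|r-R_1|}+e^{-\gamma|r-R_2|}.
\]

\begin{lemma}\label{ring lemma}
We have $r_*=0$, $R_1\leq Cm^2$ and $R_2-R_1\geq cm^2$. Moreover $f(R_j\pm x)\to\vp(x)$ in $C^2_{\rm loc}(\bbR)$, and
\begin{align}
|1-u|\leq C(\tau+\eps+\cE),\qquad |f'|+|f''|&\leq C(\tau/r+\cE) &&\text{on }[R_1,R_2],\label{plateau}\\
f+|f'|&\leq C\cE &&\text{off }[R_1,R_2].\label{vacuum}
\end{align}
\end{lemma}

\begin{proof}
If $r_*>0$, then $u(r_*)=o(1)$ gives $H(r_*)<0$. In either case $r^2H\leq0$ at $r_*$, and $r^2H$ decreases on $(r_*,R_1)$ because $U>\eps u$ there. Thus $K(R_1)<\tau(R_1)u_M$, and so $H=o(1)$ on $[R_1,\infty)$. Continuous dependence on the data at $R_j$ now gives the convergence to $\vp$. By (\ref{K}),
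\[
\frac{c}{R_1}\leq\int_{R_1}^{R_1+1}\frac{2(f')^2}{r}\,dr\leq K(R_1)\leq\frac{2m^2}{R_1^2},
\]
so $R_1\leq Cm^2$.

Since $f$ has just one critical point in $(r_*,\infty)$, there is a fixed $L$ such that $u\geq u_1$ on $[R_1+L,R_2-L]$, and $u\leq u_0$ on $(r_*,R_1-L]\cup[R_2+L,\infty)$. On the first interval,
\[
\Big(-\Delta+\frac{G(u)f}{f-1}\Big)(1-f)=(\tau-\eps)f,\qquad
\Big(-\Delta+\tau+\frac1{r^2}+V(u)-\eps\Big)f'=\frac{2\tau f}{r}.
\]
Both potentials are at least $4\gamma^2$. The maximum principle, with barriers $C(\tau+\eps+\cE)$ and $C(\tau/r+\cE)$, gives the bounds on $1-u$ and $f'$ in (\ref{plateau}). The bound on $f''$ follows from interior estimates for the second equation. Comparison with $e^{-\gamma r}$ gives $f\leq C\cE$ for $r\geq R_2$. By (\ref{riccati}), $p\geq\gamma$ on $[r_*+1/(2\gamma),R_1-L]$, so $f\leq C\cE$ on $(r_*,R_1]$ as well.

Integrating the second identity in (\ref{H}) over $(r_*,\infty)$ yields
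\[
cR_2\leq\int_{r_*}^\infty rU\,dr\leq\eps\int_{r_*}^\infty ru\,dr\leq C\eps R_2(R_2-R_1+1).
\]
Hence $R_2-R_1\geq c/\eps\geq cm^2\geq cR_1$.

Let $\bar r=(R_1+R_2)/2$. By (\ref{plateau}) and $\tau(R_1)\geq cm^{-2}$, we have $\Delta f/f=o(\tau(R_1))$ at $\bar r$. If $r_*>0$, then $r_M<R_1$, and at $\bar r$ we would also have
\[
\Delta f/f\leq\tau(\bar r)+G(u_M)-\eps\leq\tau(\bar r)-\tau(r_M)\leq-c\,\tau(R_1).
\]
Therefore $r_*=0$. Finally, $e^{im\theta}f$ solves a linear equation on $\bbR^2$ whose potential $G(u)-\eps$ is uniformly bounded. The interior gradient estimate then gives the bound on $f'$ in (\ref{vacuum}).
\end{proof}

\subsection{Completion of the Description}
We take the slow segment to be $[\rho_1,\rho_2]$, where $\rho_j=R_j\pm\sqrt{R_j}$. On it $u=1+o(1)$.

\begin{theorem}\label{structure}
For large $m$ and $0<\eps\leq M/m^2$, every nodeless vortex has a single hump, obeys the estimates of Lemma \ref{ring lemma}, and satisfies
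\begin{equation}\label{radii}
R_1=(1+o(1))\frac{m^2(1-q)}{\sigma},\qquad \frac{R_1}{R_2}=(1+o(1))\,q .
\end{equation}
\end{theorem}

\begin{proof}
Put $\Lambda_j=\tau(R_j)+\eps+1/R_j$. By (\ref{plateau}), $H(\rho_j)=\eps-\tau(R_j)+o(\Lambda_j)$. Next integrate the second identity in (\ref{H}) over $(0,\rho_1)$ and over $(\rho_2,\infty)$. Lemma \ref{ring lemma} and $\int U(\vp^2)\,dx=\sigma/2$ give
\[
\rho_j^2H(\rho_j)=\mp\sigma R_j+o(\Lambda_jR_j^2).
\]
Comparing the two expressions,
\[
m^2=(1+o(1))(\eps R_1^2+\sigma R_1),\qquad \eps=(1+o(1))\Big(\frac{m^2}{R_2^2}+\frac{\sigma}{R_2}\Big).
\]
As functions of $\ln R_j$, the logarithms of the two brackets are monotone, with slopes between $1$ and $2$ in absolute value. So $R_1$ and $R_2$ agree with the solution of (\ref{balance}) up to factors $1+o(1)$.
\end{proof}

We will often use the consequences $cm^2\leq R_1\leq Cm^2$ and $R_2-R_1\geq cR_2$.

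\section{Stability of the Wave}

The linearization about a vortex is a relatively compact perturbation of the linearization about $0$. Its spectrum off the imaginary axis therefore consists of eigenvalues, and each of these occurs in some angular Fourier mode \cite[Lemma 3.1 and Proposition 3.3]{PW}. Write $\psi=e^{-i\eps t}e^{im\theta}(f+\xi_1+i\xi_2)$, linearize, and look for solutions $(\xi_1,\xi_2)=(\alpha(r),i\beta(r))e^{i(k\theta-\nu t)}$ of the complexified system. This gives
\begin{equation}\label{EVP}
A_k\alpha=(k\Omega-\nu)\beta,\qquad B_k\beta=(k\Omega-\nu)\alpha ,
\end{equation}
where $\Omega(r)=2m/r^2$ is the angular velocity of the flow and
\[
A_k=-\Delta+\frac{m^2+k^2}{r^2}+V(u)-\eps,\qquad B_k=-\Delta+\frac{m^2+k^2}{r^2}+G(u)-\eps .
\]
The vortex is spectrally stable exactly when all eigenvalues $\nu$ of (\ref{EVP}) are real. By the symmetry $(k,\nu,\beta)\mapsto(-k,-\nu,-\beta)$, it is enough to take $k\geq0$. Gauge invariance gives $B_0f=0$. Translation invariance gives the solution $x_0=(f',mf/r)$ of (\ref{EVP}) with $k=1$ and $\nu=0$.

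\subsection{The Maslov Index}
Let $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ refer to $L^2((0,\infty),r\,dr)$. For $x=(\alpha,\beta)$ and $\tilde x=(\tilde\alpha,\tilde\beta)$, the sesquilinear form of (\ref{EVP}) is
\begin{equation}\label{form}
Q_{k,\nu}(x,\tilde x)=\ip{A_k\alpha}{\tilde\alpha}+\ip{B_k\beta}{\tilde\beta}-\ip{(k\Omega-\nu)\alpha}{\tilde\beta}-\ip{(k\Omega-\nu)\beta}{\tilde\alpha}.
\end{equation}
We abbreviate $Q_{k,\nu}(x,x)$ to $Q_{k,\nu}(x)$. Note that $Q_{k,\nu}=Q_{k,0}+\nu\Sigma$, where $\Sigma(x,\tilde x)=\ip{\alpha}{\tilde\beta}+\ip{\beta}{\tilde\alpha}$. The form domain is the corresponding Fourier subspace of $H^1(\bbR^2)$. Since a point has zero capacity in the plane, smooth functions with compact support in $(0,\infty)$ are dense in it, and we prove all estimates for such functions.

For real $\nu$, (\ref{EVP}) is a linear Hamiltonian system for $(\alpha,\beta,r\alpha',r\beta')\in\bbR^4$. The solutions that are regular at $r=0$ trace a curve of Lagrangian planes. A conjugate point is a radius at which this curve meets the plane $\{\alpha=\beta=0\}$. All such crossings have the same direction, and by the Morse index theorem they count the negative directions of $Q_{k,\nu}$; see \cite{Arnold}. Our proofs use only the latter description, so we adopt it as the definition.

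\begin{define}
For real $\nu$ with $|\nu|<G(0)-\eps$, the \textbf{Maslov index} $\Maslov(k,\nu)$ is the number of negative eigenvalues of the form $Q_{k,\nu}$.
\end{define}

Because $\Sigma$ is indefinite, this number need not be monotone in $\nu$. The next lemma shows that a nonreal eigenvalue is visible at every real frequency.

\begin{lemma}\label{null lemma}
Let $x=(\alpha,\beta)$ be an eigenfunction of (\ref{EVP}) with a nonreal eigenvalue.
\begin{enumerate}
\item $Q_{k,\nu}(x)=0$ for every real $\nu$.
\item If $k=0$, then $\ip{\alpha}{f}=0$.
\item If $k=1$ and $t\in\bbC$, then $\Sigma(x-tx_0,x_0)=0$, and $Q_{1,\nu}(x-tx_0)=0$ for every real $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the eigenvalue $\nu_0$. In the identity $Q_{k,0}(x)+\nu_0\Sigma(x,x)=0$, both $Q_{k,0}(x)$ and $\Sigma(x,x)$ are real, so both vanish. This proves (1). For (2), pair $B_0\beta=-\nu_0\alpha$ with $f$. For (3), note that $Q_{1,0}(\cdot,x_0)=0$, and hence $\nu_0\Sigma(x,x_0)=0$. Also $\Sigma(x_0,x_0)=2m\int ff'\,dr=0$. Now expand.
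\end{proof}

In particular, mode $k$ is stable if $\Maslov(k,\nu)=0$ and $Q_{k,\nu}$ has no kernel for a single real $\nu$. When this test fails, the unstable eigenvalue will be a root of the quartic
\begin{equation}\label{quartic}
P_q(z)=z^2(z-D)^2-\kappa b_1z^2+\kappa b_2(z-D)^2-b_1b_2,
\end{equation}
whose coefficients are
\[
D=\frac{2(1-q^2)}{q},\qquad \kappa=\frac{1+q^4}{1-q^4},\qquad b_1=\frac{5-3q}{q^2},\qquad b_2=q(5q-3).
\]
We show in Appendix A that for $3/5<q<1$ it has exactly one root $z(q)$ in the upper half-plane. We can now state the main result.

\begin{theorem}\label{main}
Assume (\ref{hyp}), and let $\delta,M>0$. There is $m_0$ such that the following holds for every nodeless vortex of charge $m\geq m_0$.
\begin{enumerate}
\item If $0<m^2\eps\leq\frac{15}{4}\sigma^2-\delta$, then the vortex is spectrally stable.
\item If $\frac{15}{4}\sigma^2+\delta\leq m^2\eps\leq M$, then the vortex is spectrally unstable. More precisely, (\ref{EVP}) with $k=2$ has the nonreal eigenvalue
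\[
\nu=\frac{2\eps}{m}\big(2q+z(q)+o(1)\big),
\]
where $q$ is given by (\ref{q def}).
\end{enumerate}
\end{theorem}

\begin{cor}
Let $\omega_{\rm cr}(m)$ be the infimum of those $\omega>0$ for which all nodeless vortices of (\ref{CQ}) with charge $m$ and frequency in $(\omega,3/16)$ are spectrally stable. Then
\[
\lim_{m\to\infty}m^2\Big(\frac3{16}-\omega_{\rm cr}(m)\Big)=\frac{45}{256}.
\]
\end{cor}

\begin{proof}
Nodeless vortices exist at every frequency in $(0,3/16)$ by \cite{IW}. Apply Theorem \ref{main} with $\sigma=\frac12$ and $\frac3{16}-\omega=\frac3{16}\eps$, and let $\delta\to0$.
\end{proof}

\section{Calculating the Maslov Index}

We go through the pieces of the singular orbit in turn. Each fast jump supplies one soft direction, namely its displacement. The slow segment supplies a $2\times2$ matrix acting on the values of the phase at its two ends. The corners couple displacement to phase. Everything else is positive and contributes nothing to the index. Enlarging $M$ if necessary, we assume that $M\geq\frac{15}4\sigma^2$.

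\subsection{The Two Fast Jumps}
Fix a smooth $\zeta:\bbR\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and is supported in $[-1,1]$. Put
\[
\zeta_j(r)=\zeta\Big(\frac{r-R_j}{\sqrt{R_j}}\Big),\qquad Z_j=\zeta_jf' .
\]
The functions $Z_1,Z_2$ have disjoint supports. By Lemma \ref{ring lemma}, $Z_j(R_j\pm x)\to\pm\vp'(x)$ in $L^2(\bbR)$, and
\begin{equation}\label{Z int}
\int|Z_j|\,dr\leq C,\qquad \int Z_jf\,dr=\pm\frac12+o(1).
\end{equation}
We decompose every amplitude as
\begin{equation}\label{decomp}
\alpha=a_1Z_1+a_2Z_2+w,\qquad \ip{w}{Z_1}=\ip{w}{Z_2}=0 .
\end{equation}
The stiffness of the $j$th jump, and the size of its two terms, are
\begin{equation}\label{stiff}
h_j=\frac{\sigma(k^2-1)}{2R_j}\pm\frac{m^2}{R_j^2},\qquad n_j=\frac{|k^2-1|}{R_j}+\frac{m^2}{R_j^2}.
\end{equation}
The first term comes from surface tension and the second from centrifugal force. The latter stiffens the inner jump and softens the outer one.

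\begin{lemma}\label{jump lemma}
Let $0\leq k\leq m$.
\begin{enumerate}
\item If $w\perp Z_1,Z_2$, then $\|w\|_A^2:=\ip{A_kw}{w}\geq c\int(1+\tau)|w|^2\,r\,dr$.
\item $\ip{A_kZ_j}{Z_j}=h_j+o(n_j)$ and $\|A_kZ_j\|=o(\sqrt{n_j})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $A_k\geq A_0\geq\tau-C$, it suffices to prove $\ip{A_0w}{w}\geq c\|w\|^2$. The operator $\mathcal L=-\p_x^2+V(\vp^2)$ on the line has the positive null function $\vp'$, and its essential spectrum is positive. Hence $\mathcal L\geq c_0>0$ on $\{\vp'\}^\perp$.

Suppose that $\|w\|=1$ and $\ip{A_0w}{w}\leq o(1)$ along a sequence with $m\to\infty$. Then $\|w'\|$ is bounded. After passing to a subsequence, $\sqrt{R_j}\,w(R_j\pm x)$ converges weakly in $H^1_{\rm loc}$ to some $w_j\in H^1(\bbR)$. These limits are orthogonal to $\vp'$ and satisfy $\sum_j\int|w_j|^2\,dx\leq1$. By (\ref{wells}), for every large fixed $L$,
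\[
\ip{A_0w}{w}\geq\gamma^2+\sum_j\int_{|r-R_j|\leq L}\Big(|w'|^2+(V(u)-\eps-\gamma^2)|w|^2\Big)r\,dr .
\]
Let $m\to\infty$ and then $L\to\infty$. This gives
\[
0\geq\gamma^2+(c_0-\gamma^2)\sum_j\int|w_j|^2\,dx\geq\min(\gamma^2,c_0),
\]
a contradiction.

(2) Differentiating (\ref{profile}) gives $A_kf'=(k^2-1)f'/r^2+2\tau f/r$. Therefore
\[
\ip{A_kZ_j}{Z_j}=\int\zeta_j^2\Big(\frac{k^2-1}{r}(f')^2+2\tau ff'\Big)dr+\int(\zeta_j')^2(f')^2\,r\,dr .
\]
By Lemma \ref{ring lemma}, the first integral is $h_j+o(n_j)$. On the support of $\zeta_j'$ we have $|f'|+|f''|\leq Cm^2/R_j^3$, by (\ref{plateau}), (\ref{vacuum}) and (\ref{profile}). So the second integral is $o(m^2/R_j^2)$. Likewise, from $A_kZ_j=\zeta_jA_kf'-2\zeta_j'f''-f'\Delta\zeta_j$ we get
\[
\|A_kZ_j\|\leq C|k^2-1|R_j^{-3/2}+Cm^2R_j^{-9/4}\leq C\big(mR_j^{-1}+mR_j^{-5/4}\big)\sqrt{n_j}.
\]
This is $o(\sqrt{n_j})$ because $R_j\geq cm^2$.
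\end{proof}

\subsection{Passage Along the Slow Segment}
Write $\beta=f\chi$, so that $\chi$ is the perturbation of the phase. Since $B_0f=0$,
\begin{equation}\label{phase}
\ip{B_k\beta}{\beta}=\|\chi\|_B^2:=\int_0^\infty u\Big(r|\chi'|^2+\frac{k^2}{r}|\chi|^2\Big)dr .
\end{equation}
On the slow segment the associated equation has constant coefficients in the variable $\ln r$, to leading order. We record its effect on the end values $\chi_j=\chi(\rho_j)$. Set
\[
N_k=k\begin{pmatrix}\kappa_k&-s_k\\-s_k&\kappa_k\end{pmatrix},\qquad \kappa_k=\frac{1+q^{2k}}{1-q^{2k}},\qquad s_k=\frac{2q^k}{1-q^{2k}} .
\]
Since $\kappa_k^2-s_k^2=1$, the matrix $N_k^{-1}$ has diagonal entries $\kappa_k/k$ and off-diagonal entries $s_k/k$.

\begin{lemma}\label{slow lemma}
Let $1\leq k\leq m$ and $X=(\chi_1,\chi_2)^T$.
\begin{enumerate}
\item $\|\chi\|_B^2\geq(1-o(1))X^*N_kX$. In particular $|\chi_j|^2\leq(1+o(1))\frac{\kappa_k}{k}\|\chi\|_B^2$.
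\item For $k=2$, the minimum of $\|\chi\|_B^2$ with $X$ prescribed is $(1+o(1))X^*N_2X$.
\item The integral of $(1+\tau)|\beta|^2r$ over $(0,R_1/2]\cup[2R_2,\infty)$ is at most $C\|\chi\|_B^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restrict (\ref{phase}) to $[\rho_1,\rho_2]$ and replace $u$ by $1$, at the cost of a factor $1+o(1)$. The minimizer with given end values is then a combination of $r^k$ and $r^{-k}$. The minimum is $X^*N_kX$, with $\rho_1/\rho_2$ in place of $q$. The numbers $\rho_1/\rho_2$ and $q$ differ by $o(1)$ and stay away from $1$, so their $k$th powers differ by $o(1)$ uniformly in $k$. This proves (1).

For (2), extend the minimizer by constants. The added energy is at most $C|X|^2$ times the integral of $u/r$ outside $[\rho_1,\rho_2]$. That integral is $o(1)$ by (\ref{vacuum}).

For (3), take a cutoff $\eta$ with values in $[0,1]$ that equals $1$ on the stated set, vanishes on $[\frac34R_1,\frac32R_2]$, and has $|\eta'|\leq C/r$. On its support $u\leq u_0$. Hence
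\[
\int(4\gamma^2+\tau)|\eta\beta|^2\,r\,dr\leq\ip{B_k\eta\beta}{\eta\beta}=\|\eta\chi\|_B^2\leq2\|\chi\|_B^2+C\|\beta/r\|^2\leq C\|\chi\|_B^2 .\qedhere
\]
\end{proof}

\subsection{The Corners}
It remains to connect each jump to the adjacent end of the slow segment. The point is that the phase is almost constant across a jump. Let $r$ lie in the support of $\zeta_j$. Since $f$ has a single hump and $u(\rho_j)=1+o(1)$, we have $u(s)\geq c\,u(r)$ for $s$ between $r$ and $\rho_j$. The Cauchy--Schwarz inequality then gives
\[
f(r)|\chi(r)-\chi_j|\leq f(r)\Big|\int_r^{\rho_j}\frac{ds}{s\,u(s)}\Big|^{1/2}\|\chi\|_B\leq CR_j^{-1/4}\|\chi\|_B .
\]
Combine this with (\ref{Z int}) and Lemma \ref{slow lemma}(1). If a function $y$ satisfies $|y|\leq Y$ and $|y'|\leq CY/R_j$ on the support of $\zeta_j$, then
\begin{equation}\label{corner}
\int yZ_j\beta\,dr=\pm\tfrac12\,y(R_j)\chi_j+o(1)\,Y\|\chi\|_B .
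\end{equation}

We can now assemble the pieces. Using (\ref{decomp}) and $\beta=f\chi$, define a norm and two corner coefficients by
\[
\cN(x)^2=\sum_jn_j|a_j|^2+\|w\|_A^2+\|\chi\|_B^2,\qquad g_j=\pm\tfrac12R_j\big(k\Omega(R_j)-\nu\big).
\]
The form of the singular orbit is
\begin{equation}\label{model}
Q^0_{k,\nu}(x,\tilde x)=\sum_jh_ja_j\overline{\tilde a_j}+\ip{A_kw}{\tilde w}+\ip{B_k\beta}{\tilde\beta}-\sum_jg_j\big(a_j\overline{\tilde\chi_j}+\chi_j\overline{\tilde a_j}\big).
\end{equation}

\begin{prop}\label{assembly}
Let $1\leq k\leq m$, and let $\nu\in\bbC$ satisfy $|\nu|\leq C_1k\Omega(R_2)$ with $C_1$ fixed. Then
\[
\big|Q_{k,\nu}(x,\tilde x)-Q^0_{k,\nu}(x,\tilde x)\big|\leq\Big(o(1)+\frac{Ck}{m}\Big)\cN(x)\cN(\tilde x),
\]
where $C$ and $o(1)$ may also depend on $C_1$. The term $Ck/m$ can be omitted if $x$ and $\tilde x$ vanish on $(0,R_1/4)$.
\end{prop}

\begin{proof}
Lemma \ref{jump lemma} handles $\ip{A_k\alpha}{\tilde\alpha}$. Put $d=k\Omega-\nu$. For the coupling of $Z_j$ with the phase, apply (\ref{corner}) with $y=rd$ and $Y=Ckm/R_j$. We have $Y\leq C\sqrt{n_j}$: this is clear for $k=1$, and for $k\geq2$ it follows from $R_j\geq cm^2$. The result is the last sum in (\ref{model}), with an admissible error.

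What is left is $\ip{dw}{\tilde\beta}$ and the same term with $x$ and $\tilde x$ exchanged. We split the integral into three ranges.
\begin{itemize}
\item On $[R_1/4,2R_2]$ we have $|d|\leq Ckm/r^2\leq Cm^{-1}k/r$. The contribution is at most $Cm^{-1}\|w\|\,\|k\tilde\beta/r\|\leq Cm^{-1}\|w\|_A\|\tilde\chi\|_B$.
\item On $[2R_2,\infty)$ we have $|d|\leq Cm^2/R_2^2\leq Cm^{-2}$, and Lemma \ref{slow lemma}(3) applies.
\item On $(0,R_1/4]$ we have $|d|\leq C(k/m)\tau$. By Lemmas \ref{jump lemma}(1) and \ref{slow lemma}(3), the contribution is at most $C(k/m)\|w\|_A\|\tilde\chi\|_B$. It is zero if $\tilde\beta$ vanishes there.\qedhere
\end{itemize}
\end{proof}

\subsection{The Modes $k\geq2$}
In this subsection and the next we are in case (1) of Theorem \ref{main}, so $q\leq\frac35-c$. We choose the frequency $\nu_k=k\Omega(R_2)$, which makes $g_2=0$ and so decouples the outer jump.

\begin{prop}\label{high modes}
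For $2\leq k\leq m$, the form $Q_{k,\nu_k}$ is positive definite. For $k>m$, the form $Q_{k,\nu_m}$ is positive definite. In particular these forms have Maslov index $0$.
\end{prop}

\begin{proof}
Let $2\leq k\leq m$. By (\ref{radii}), the outer jump has
\begin{equation}\label{outer}
h_2=\frac{\sigma}{2R_2}\Big(k^2-1-\frac{2q}{1-q}+o(1)\Big)\geq cn_2 .
\end{equation}
This is the step that requires $q<3/5$. For the inner jump,
\[
h_1=(1+o(1))\frac{m^2}{2R_1^2}\big((k^2-1)(1-q)+2\big),\qquad g_1=(1+o(1))\frac{km}{R_1}(1-q^2).
\]
Since $\kappa_k\leq\kappa_2\leq1/(1-q^2)$,
\[
\frac{g_1^2\kappa_k}{kh_1}\leq(1+o(1))\,\frac{2k(1+q)}{k^2-1+2/(1-q)} .
\]
The denominator on the right is at most $2k^2$. Using $2/(1-q)\geq2+2q+2q^2$, we see that it exceeds the numerator by at least $(k-1-q)^2\geq k^2/25$. So the left side is at most $\frac{49}{50}+o(1)$. By Lemma \ref{slow lemma}(1),
\[
2|g_1a_1\chi_1|\leq(1-c)\big(h_1|a_1|^2+\|\chi\|_B^2\big),
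\]
and therefore $Q^0_{k,\nu_k}(x)\geq c\,\cN(x)^2$. Proposition \ref{assembly} now gives
\begin{equation}\label{coercive}
Q_{k,\nu_k}(x)\geq c\,\cN(x)^2\qquad\text{if $x$ vanishes on }(0,R_1/4).
\end{equation}

To remove the restriction, choose smooth $\eta_1,\eta_2$ with $\eta_1^2+\eta_2^2=1$ and $|\eta_i'|\leq C/R_1$, such that $\eta_1=1$ on $(0,R_1/4]$ and $\eta_1=0$ on $[R_1/2,\infty)$. Then
\begin{equation}\label{IMS}
Q_{k,\nu_k}(x)\geq Q_{k,\nu_k}(\eta_1x)+Q_{k,\nu_k}(\eta_2x)-\frac{C}{R_1^2}\int_{R_1/4}^{R_1/2}|x|^2\,r\,dr .
\end{equation}
The terms of (\ref{form}) that carry a factor $r^{-2}$ have a nonnegative sum, because
\[
(m^2+k^2)(|\alpha|^2+|\beta|^2)\geq4mk|\alpha||\beta| .
\]
With (\ref{wells}) and $\nu_k=o(1)$, this gives $Q_{k,\nu_k}(\eta_1x)\geq\gamma^2\|\eta_1x\|^2$. By Lemmas \ref{jump lemma}(1) and \ref{slow lemma}(3), $\cN(\eta_2x)^2$ is at least $c\int_0^{R_1/2}|\eta_2x|^2r\,dr$. So the last term of (\ref{IMS}) is absorbed by the first two, using (\ref{coercive}). By the same lemmas and (\ref{phase}), $\cN$ dominates the full $L^2$ norm, with a constant that depends on the vortex. Hence $Q_{k,\nu_k}(x)\geq c_*\|x\|^2$ for some $c_*>0$, and this extends to the form domain by density.

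Finally, for $k>m$ and real $\nu$,
\[
Q_{k,\nu}(x)-Q_{m,\nu}(x)=(k-m)\int\frac{(k+m)(|\alpha|^2+|\beta|^2)-4m\Re(\alpha\bar\beta)}{r}\,dr\geq0 .\qedhere
\]
\end{proof}

By Lemma \ref{null lemma}(1), no mode $k\geq2$ has a nonreal eigenvalue.

\subsection{The Modes $k=0$ and $k=1$}
In these modes $h_2<0$, so the outer jump always contributes to the index. Its contribution is removed by conservation of mass when $k=0$ and of momentum when $k=1$.

Suppose first that $x=(\alpha,\beta)$ is an eigenfunction with $k=0$ and a nonreal eigenvalue. Then $\ip{\alpha}{f}=0$. Since $\ip{Z_j}{f}=(\pm\frac12+o(1))R_j$ and $\|f\|\leq CR_2$, this means that
\[
a_2=(1+o(1))qa_1+O(\|w\|).
\]
By (\ref{radii}) and (\ref{stiff}),
\[
h_1=(1+o(1))\frac{\sigma}{2R_1}\,\frac{1+q}{1-q},\qquad h_2=-(1+o(1))qh_1,
\]
and $n_j$ is comparable to $|h_j|$. As $h_1=o(1)$, Lemma \ref{jump lemma} gives
\[
\ip{A_0\alpha}{\alpha}=(1-q^3+o(1))h_1|a_1|^2+(1+o(1))\|w\|_A^2 .
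\]
Now $B_0\geq0$ by (\ref{phase}), and $Q_{0,0}(x)=0$ by Lemma \ref{null lemma}(1). So $\alpha=0$. Then (\ref{EVP}) gives $\beta=0$, which is a contradiction.

Suppose next that there is an eigenfunction with $k=1$ and a nonreal eigenvalue. Since $\ip{f'}{Z_1}>0$, we can subtract a multiple of $x_0$ to obtain $x=(\alpha,\beta)$ with $a_1=0$. It is nonzero, because $x_0$ has eigenvalue $0$. Put $a=ma_2/R_2$, so that $\cN(x)^2=|a|^2+\|w\|_A^2+\|\chi\|_B^2$. Lemma \ref{null lemma}(3) gives the constraint
\begin{equation}\label{momentum}
\int f'\beta\,r\,dr+m\int f\alpha\,dr=0 .
\end{equation}
By (\ref{plateau}) and (\ref{vacuum}), $\|r(1-\zeta_1-\zeta_2)f'\|\leq C$. Together with (\ref{corner}) for $y=r$, this shows that the first integral in (\ref{momentum}) is
\[
\tfrac12(R_1\chi_1-R_2\chi_2)+o(R_2)\|\chi\|_B .
\]
Also $\int u\,dr/r\leq CR_2/R_1$. So by (\ref{Z int}) the second term in (\ref{momentum}) is
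\[
-\big(\tfrac12+o(1)\big)R_2a+O\big(\sqrt{R_2}\big)\|w\| .
\]
Dividing by $R_2$, we find
\begin{equation}\label{a}
a+\chi_2=q\chi_1+o(\cN(x)).
\end{equation}

We evaluate the form at $\nu=2\Omega(R_2)$, where $h_2=-m^2/R_2^2$ and $g_2=m/R_2$. By Proposition \ref{assembly} and (\ref{a}),
\begin{align*}
Q_{1,\nu}(x)&=\|w\|_A^2+\|\chi\|_B^2-|a|^2-2\Re(a\bar\chi_2)+o(\cN(x)^2)\\
&=\|w\|_A^2+\|\chi\|_B^2+|\chi_2|^2-q^2|\chi_1|^2+o(\cN(x)^2).
\end{align*}
For $q\leq3/5$ we have $q^2\kappa_1\leq\frac{9}{25}\cdot\frac{17}{8}<\frac45$. So Lemma \ref{slow lemma}(1) gives $q^2|\chi_1|^2\leq\frac45\|\chi\|_B^2$ for large $m$. By (\ref{a}), $|a|\leq C\|\chi\|_B+o(\cN(x))$. Hence $Q_{1,\nu}(x)\geq c\,\cN(x)^2>0$, which contradicts Lemma \ref{null lemma}(3).

All modes have now been treated, and part (1) of Theorem \ref{main} is proved.

\subsection{Loss of Stability}
We turn to case (2). Now $q$ lies in a compact subset of $(3/5,1)$, and $R_1,R_2$ are both comparable to $m^2$. By compactness it suffices to consider a sequence of vortices along which $m\to\infty$ and $q$ converges. Take $k=2$ and
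\[
\nu=2\Omega(R_2)+\frac{2m}{R_1R_2}\,z,
\]
with $z$ in a fixed complex disc. Proposition \ref{assembly} applies with error $o(1)$, uniformly in $z$. For each vortex, $\cN$ is an equivalent Hilbert norm on the form domain. The numbers $n_j$ are comparable to $m^2/R_j^2$, so we use $\hat a_j=ma_j/R_j$ as coordinates for the two jumps.

On the subspace $a_1=a_2=0$, the form $Q^0_{2,\nu}$ is the inner product of $\cN$. Thus $Q_{2,\nu}$ is boundedly invertible there, and $(w,\chi)$ can be eliminated from (\ref{EVP}). What remains is the Schur complement $\cM_m(z)$, a $2\times2$ matrix acting on $(\hat a_1,\hat a_2)$. It is holomorphic in $z$, and $\nu$ is an eigenvalue exactly when $\det\cM_m(z)=0$. All blocks of $Q^0_{2,\nu}$ are uniformly bounded in the norm $\cN$. Hence $\cM_m$ differs by $o(1)$ from the Schur complement of $Q^0_{2,\nu}$.

The latter is explicit. In (\ref{model}) we get $w=0$, and $\chi$ solves
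\[
\ip{B_2\beta}{\tilde\beta}=\sum_jg_ja_j\overline{\tilde\chi_j}\qquad\text{for all }\tilde\beta=f\tilde\chi .
\]
Such a $\chi$ minimizes $\|\chi\|_B$ given its end values. By Lemma \ref{slow lemma}(2), these values are $(N_2^{-1}+o(1))(g_1a_1,g_2a_2)^T$. From (\ref{radii}), up to errors $o(1)$,
\[
\frac{R_1^2h_1}{m^2}=\frac{q^2b_1}{2},\qquad \frac{R_2^2h_2}{m^2}=-\frac{b_2}{2q^2},\qquad \frac{R_1g_1}{m}=q(D-z),\qquad \frac{R_2g_2}{m}=\frac zq .
\]
Since $\kappa_2=\kappa$, it follows that
\begin{equation}\label{limit matrix}
\cM_m(z)=\frac12\begin{pmatrix}q^2\big(b_1-\kappa(D-z)^2\big)&-s_2z(D-z)\\[2pt]-s_2z(D-z)&-q^{-2}\big(b_2+\kappa z^2\big)\end{pmatrix}+o(1).
\end{equation}
Using $\kappa^2-s_2^2=1$, we obtain $4\det\cM_m(z)=P_q(z)+o(1)$, locally uniformly in $z$.

By Lemma \ref{quartic lemma} and Hurwitz's theorem, $\det\cM_m$ has a zero at $z(q)+o(1)$, which is not real. Finally, (\ref{q def}) and (\ref{radii}) give $R_1R_2=(1+o(1))m^2/\eps$. The corresponding eigenvalue is therefore $\nu=\frac{2\eps}{m}(2q+z(q)+o(1))$. This completes the proof of Theorem \ref{main}.\qed

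\subsection{Concluding Remarks}
The transition is caused by a single conjugate point. At $z=0$ the limit in (\ref{limit matrix}) is diagonal. Its first entry is positive by (\ref{A1}) below, and its second entry is negative. Together with Proposition \ref{high modes}, this shows that for large $m$
\[
\Maslov\big(2,2\Omega(R_2)\big)=\begin{cases}0&\text{in case (1) of Theorem \ref{main}},\\ 1&\text{in case (2)}.\end{cases}
\]
The negative direction sits on the outer jump. By (\ref{outer}), it appears when centrifugal force overcomes surface tension for an elliptical deformation. At $q=3/5$ the quartic has a double root at $z=0$, which is the collision of eigenvalues expected in a Hamiltonian Hopf bifurcation. The nonlinearity enters only through $\sigma$. By Theorem \ref{structure}, the mass $\int|\psi|^2\,dx$ at the threshold is $(1+o(1))\frac{64\pi}{225}\sigma^{-2}m^4$, in agreement with the fourth-power law reported in \cite{Li}.

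Three matters are not settled here. We locate the transition up to $o(m^{-2})$, but we do not show that stability changes only once inside that margin. We do not treat thin rings, for which $m^2\eps\to\infty$. Lastly, the stability that we prove is spectral. It need not imply orbital stability, for the reasons explained in \cite{CM}.

\appendix
\section{The Dispersion Relation}

\begin{lemma}\label{quartic lemma}
For $3/5<q<1$, the polynomial $P_q$ in (\ref{quartic}) has two real roots and one pair of nonreal conjugate roots.
\end{lemma}

\begin{proof}
Write $P_q(z)=p_0+p_1z+p_2z^2+\cdots$. Then
\[
p_0=-b_2I,\qquad p_1=-2\kappa Db_2,\qquad p_2=-J,
\]
where $I=b_1-\kappa D^2$ and $J=\kappa(b_1-b_2)-D^2$. Note that $b_2>0$. Put $\vartheta=(1+q^4)/(1+q^2)$, so that
\[
\tfrac45\leq\vartheta\leq1,\qquad \kappa(1-q^2)=\vartheta,\qquad \kappa D=2\vartheta/q .
\]
Since $1-3q+4q^2-2q^3=(1-q)(1-2q+2q^2)>0$,
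\begin{equation}\label{A1}
q^2I=5-3q-4\vartheta(1-q^2)\geq1-3q+4q^2\geq2q^3 .
\end{equation}
Thus $P_q(0)<0$, and $P_q$ has at least two real roots. Next, $q^2(b_1-b_2)=(1-q^2)(5-3q+5q^2)$. Using $4\leq5\vartheta$,
\[
q^2J=\vartheta(5-3q+5q^2)-4(1-q^2)^2\geq\vartheta(15q^2-3q-5q^4)\geq\vartheta(10q^2-3q).
\]

If all four roots were real, Newton's inequality \cite[\S2.22]{HLP} would give $3p_1^2\geq8p_0p_2$. This is the same as $3\kappa^2D^2b_2\geq2IJ$. But the estimates above give
\[
2IJ-3\kappa^2D^2b_2\geq\frac{4\vartheta}{q}\big(10q^2-3q-3\vartheta(5q-3)\big)\geq\frac{4\vartheta}{q}\big(10q^2-18q+9\big)>0 .
\]
So the remaining two roots are not real.
\end{proof}

\end{document}
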